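# Completing the Borel sum of the ABJM genus expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassi, Mariño and Zakany found numerically that the Borel resummation of the $1/N$ expansion of ABJM theory misses the exact free energy by an exponentially small amount. We compute the missing terms at strong coupling. Starting from the grand potential of Hatsuda, Mariño, Moriyama and Okuyama, which is conjectured to be exact, we prove that the partition function is a sum of explicit differential operators acting on lateral Borel sums at ranks $N,N+2,N+4,\dots$. The formula has no free parameter. Its relative error is $e^{-aN}$, with $a$ close to $4\pi$ at large 't Hooft coupling $\lambda$. Independently of that conjecture, we prove that the series is not Borel summable for $\lambda\ge 2.1$, contrary to what was believed.

## 1. Introduction

The genus expansion of string theory diverges factorially, and Borel resummation is the usual way to assign values to it. These values can be tested only when a non-perturbative definition is available. ABJM theory [2] provides such a test. Its partition function $Z(N,k)$ on the three-sphere is a finite-dimensional integral [3]. Its expansion at fixed $\lambda=N/k$, dual to the type IIA genus expansion, is known to all orders [4].

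The large order analysis of [5] identified the instanton actions
$$
A_s=\pi t_\lambda+i\pi^2,\qquad A_w=4\pi^2 i\lambda, \tag{1.1}
$$
where $t_\lambda\simeq\pi\sqrt{8\lambda-1/3}$ is a Kähler parameter. Neither is real, and the series was thought to be Borel summable at strong coupling. Grassi, Mariño and Zakany [1] supported this with Padé approximants, but found that the resummation differs from the exact answer. They fitted the difference to an oscillating term of size $e^{-k\,{\rm Re}A_s/2\pi}$ and left the determination of the trans-series open.

The closest later work is by Hatsuda and Okuyama [6]. They showed that the Borel sum for the resolved conifold already contains membrane-like terms, observed the same phenomenon in ABJM theory, and evaluated the remaining discrepancy quantitatively. We build on their idea and claim no priority for it at one-instanton order. How to incorporate all the missing corrections is stated as an open problem in [6, 7].

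In topological string theory, a trans-series was matched numerically to an exact answer in [8], and multi-instanton amplitudes were obtained in closed form in [9]. A decomposition into conifold Borel sums was proposed in [10]. Stokes constants were related to Gopakumar–Vafa (GV) invariants in [11], and the broader conjecture relating them to BPS invariants has been tested on local $\mathbb P^1\times\mathbb P^1$ [12].

In this paper we prove two results at strong coupling.

The first, Theorem 1, continues the Borel transform of the ABJM free energy to a region whose size grows like $\lambda$. For $\lambda\ge2.1$ it has a singularity on the positive real axis, at $2\,{\rm Re}A_s$. This agrees with the picture of [11] and shows that the summability suggested in [1, 5] fails.

The second, Theorem 2, is the missing trans-series:
$$
Z(N,k)\simeq\sum_{\ell\ge0}W^\pm_\ell(-\partial_M)\,Z_\pm(M,k)\Big|_{M=N+2\ell}. \tag{1.2}
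$$
Here $Z_\pm$ are the lateral Borel sums, and the polynomials $W_\ell^\pm$ come from an explicit generating function. The number of sectors that we control grows like $\sqrt\lambda$.

Theorem 1 uses only the perturbative series. Theorem 2 is a theorem about the function $Z^{\rm NP}$ defined by the grand potential of [13]. The equality of $Z^{\rm NP}$ with the matrix integral is the conjecture of [13]. It is well tested and has been partly derived [14], but we do not prove it.

Section 2 sets up the resummation and treats the resolved conifold, which is both a toy model and a building block. Section 3 resums the grand potential. Section 4 passes to fixed $N$ and proves the two theorems. Section 5 lists what remains open.

## 2. Borel resummation, saddle points, and the resolved conifold

We use the notation
$$
z=\frac{2\pi}{k},\qquad \omega=\frac{\pi k}{2},\qquad y=e^{i\omega},\qquad \sigma(x)=4\sin^2\frac x2 ,
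$$
and take $z>0$ small. The letters $C,c,p$ denote positive constants independent of $z$.

### 2.1 Truncated Borel sums

The Borel transform of $\varphi=\sum_{n\ge0}a_nz^n$ is $\widehat\varphi=\sum a_n\zeta^n/n!$. Given $R,\theta>0$, let $\Gamma_\pm$ be the segment from $0$ to $R(1\pm i\theta)$, and put
$$
\mathcal S_\pm\varphi(z)=\frac1z\int_{\Gamma_\pm}e^{-\zeta/z}\,\widehat\varphi(\zeta)\,d\zeta . \tag{2.1}
$$
We write $f\approx h$ when $f-h=O(z^{-p}e^{-R/z})$ for some $p$. If $\widehat\varphi$ continues further to the right with exponential growth, the complete lateral Borel sum is $\approx\mathcal S_\pm\varphi$. Our results then apply to it as well.

**Lemma 1.** *Let $\mathcal U$ be an open set, star-shaped about $0$, and let $\mathfrak A$ consist of the series whose Borel transforms are holomorphic in $\mathcal U$. In statements about $\mathcal S_\pm$, assume $\Gamma_\pm\subset\mathcal U$.*

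*(i) $\mathfrak A$ is closed under products, exponentials and, if $a_0\ne0$, logarithms. The map $\mathcal S_\pm$ commutes with these operations up to $\approx$.*

*(ii) Suppose $\widehat\varphi(v,\zeta)$ is holomorphic near $\{|v|\le\eta\}\times\mathcal U$. Then*
$$
\langle\varphi\rangle=\sum_{m\ge0}\frac{z^{2m}}{2^mm!}\,\partial_v^{2m}\varphi(0,z)
$$
*belongs to $\mathfrak A$, and*
$$
\mathcal S_\pm\langle\varphi\rangle\approx\frac1{\sqrt{2\pi}\,z}\int_{-\eta/2}^{\eta/2}e^{-v^2/2z^2}\,\mathcal S_\pm\varphi(v,z)\,dv .
$$
*Both statements hold locally uniformly in additional holomorphic parameters.*

*Proof.* Part (i) is standard [15]. Put $\chi=\widehat\varphi\,'$. Products correspond to convolutions along rays, and $|\chi^{*n}(\zeta)|\le M^n|\zeta|^{n-1}/(n-1)!$ if $|\chi|\le M$ on $[0,\zeta]$. Hence every convergent power series in $\varphi-a_0$ lies in $\mathfrak A$.

Now set $\chi=0$ on the ray beyond $\Gamma_\pm$. Its Laplace transform is $\approx\mathcal S_\pm\varphi-a_0$, and convolutions become products exactly. The convolution series is unchanged on $\Gamma_\pm$ and grows at most exponentially beyond it. The rest of the ray therefore contributes $O(e^{-R/z})$.

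For (ii), multiplication by $z$ is integration in $\zeta$. If $|\widehat\varphi|\le M$ on $\{|v|\le\eta\}\times[0,\zeta]$, Cauchy's inequality bounds the Borel transform of the $m$-th term by
$$
\frac M{m!}\Big(\frac{|\zeta|^2}{2\eta^2}\Big)^m .
$$
The sum converges, so $\langle\varphi\rangle\in\mathfrak A$.

Let $m_0=\lfloor R/4z\rfloor$. The terms with $m\ge m_0$ contribute $O(e^{-cm_0\log m_0})$, which is negligible. For $m<m_0$, extend $\widehat\varphi$ by zero beyond $\Gamma_\pm$. At ${\rm Re}\,\zeta=r\ge R$ the bounds above add up to at most $C(r/R)^{2m_0}\le Ce^{(r-R)/2z}$. We can therefore integrate over the whole ray, and obtain
$$
\mathcal S_\pm\langle\varphi\rangle\approx\sum_{m<m_0}\frac{z^{2m}}{2^mm!}\,\partial_v^{2m}\mathcal S_\pm\varphi(0,z).
$$
This is the Gaussian average of a Taylor polynomial of the bounded function $\mathcal S_\pm\varphi(v,z)$. Restricting to $|v|\le\eta/2$ costs $O(e^{-c/z^2})$. The Taylor remainder contributes at most $C(2m_0z^2/\eta^2)^{m_0}$. Both are negligible. ∎

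### 2.2 The resolved conifold

The formulae of this subsection are versions of those in [6, 16, 17]. We derive them because we need uniform estimates. For ${\rm Re}\,T>0$ define
$$
E(T)=-\frac1{2\pi i}\int\frac{\pi\,e^{-sT}\,ds}{s\,\sin(\pi s)\,\sigma(2zs)} . \tag{2.2}
$$
The contour is a narrow wedge around $[1/2,\infty)$, oriented upwards. The function $E$ is holomorphic in $T$ and continuous in $k$.

We will use the variables and the operator
$$
\nu=\frac{kt}4,\qquad Q=-e^{-t},\qquad \mathcal D=1-k\,\partial_k\big|_t=1-k\partial_k-\nu\partial_\nu .
$$
Let $d\ge1$, and let $j$ be an integer with $j\equiv d+1\pmod 2$. The residues at $s=w$ and $s=wk/2$ give
$$
E(dt+i\pi j)=\sum_{w\ge1}\frac{Q^{dw}}{w\,\sigma(2zw)}-\mathcal D\sum_{w\ge1}\frac{y^{-jw}\,e^{-2dw\nu}}{4\pi w^2\sin w\omega}. \tag{2.3}
$$
Both sums converge absolutely for Diophantine $k$. The difference between two choices of $j$ has no poles in $k$, so it is valid for all $k$ by continuity. In particular, for even $d$,
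$$
E(dt+i\pi)-E(dt-i\pi)=\frac i{2\pi}\,\mathcal D\,{\rm Li}_2(e^{-2d\nu}). \tag{2.4}
$$

**Lemma 2.** *For ${\rm Re}\,T\ge1$ and $|{\rm Im}\,T|\le\pi$,*
$$
E(T)=\frac{{\rm Li}_3(-e^{-T})}{4z^2}+\frac1{z^2}\int_0^\infty\zeta\,\Lambda(T,\zeta)\,e^{-\zeta/z}d\zeta,\qquad
\Lambda=-\sum_{m\ne0}\frac{\log(1+e^{-T+\zeta/\pi m})}{(2\pi m)^2}. \tag{2.5}
$$
*At ${\rm Im}\,T=\pm\pi$, boundary values are understood. Uniformly in $T$, the second term is $O(e^{-{\rm Re}\,T})$, and its part $\zeta>R$ is $O(z^{-2}e^{-{\rm Re}\,T}e^{-R/z})$.*

*Proof.* For $|{\rm Im}\,T|<\pi$, open the contour to the line ${\rm Re}\,s=1/2$ and insert
$$
\frac1{\sigma(2zs)}=\sum_{m\in\mathbb Z}\frac1{(2zs-2\pi m)^2}=\frac1{4z^2s^2}+\sum_{m\ne0}\frac1{(2\pi mz)^2}\int_0^\infty\zeta\,e^{s\zeta/\pi m-\zeta/z}d\zeta .
$$
Everything converges absolutely. The $s$ integrals are the Mellin–Barnes representations of ${\rm Li}_3$ and of the logarithm, and they give (2.5).

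For real $\xi$ we have
$$
|\log(1+e^{\xi-T})|\le Ce^{\xi-{\rm Re}\,T}\Big(1+\log^+\frac1{|\xi-{\rm Re}\,T|}\Big).
$$
With $\xi=\zeta/\pi m$, the bracket is bounded for $\zeta\le1$. Its integral over any unit interval in $\zeta$ is $O(1+\log|m|)$. This gives both estimates and justifies the limits ${\rm Im}\,T\to\pm\pi$. ∎

Integration by parts shows that the Borel transform of the second term of (2.5) is $\partial_\zeta(\zeta\Lambda)$.

## 3. Resumming the grand potential

### 3.1 The growth of the Gopakumar–Vafa expansion

Let $n_h^\beta$ be the GV invariants of local $\mathbb P^1\times\mathbb P^1$, with $\beta=(\beta_1,\beta_2)$ and $|\beta|=\beta_1+\beta_2$. The free energy is
$$
\mathcal F(Q_1,Q_2;g)=\sum_{\beta,h,w}\frac{n_h^\beta}{w}\,\sigma(wg)^{h-1}Q_1^{w\beta_1}Q_2^{w\beta_2}=\sum_\beta\mathcal F_\beta(g)\,Q_1^{\beta_1}Q_2^{\beta_2}.
$$
It is symmetric in $Q_1,Q_2$, and each $\mathcal F_\beta$ is a rational function of $q=e^{ig}$. Put $n^d=\sum_{|\beta|=d}n_0^\beta$, so that $n^1=n^2=-4$. The worldsheet part of the ABJM grand potential is [13]
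$$
J^{\rm WS}=\mathcal F(Q,Q;2z)=\sum_{d,w}\frac{n^d\,Q^{dw}}{w\,\sigma(2zw)}+H,\qquad H=\sum_{d,m}c_{d,m}\,e^{2imz}Q^d. \tag{3.1}
$$
Here $H$ collects the invariants with $h\ge1$, and the sum over $m$ is finite for each $d$. Let $N_\beta=\lim_{g\to0}g^2\mathcal F_\beta$ be the genus zero Gromov–Witten invariants.

**Lemma 3.** *One has $c_{d,m}=0$ for $|m|>d^2/4$, and*
$$
|n^d|+\sum_m|c_{d,m}|\le Cd^p\,41^d,\qquad\sum_\beta|N_\beta|\,|\beta|^2\,41^{-|\beta|}\le\frac23 .
$$

*Proof.* We use the following theorem of [18, Theorem 2.2] and [19]. Let $\mathcal Z(a,x)$ be the self-dual partition function of five-dimensional pure $SU(2)$ gauge theory, with Coulomb parameter $a$ and instanton parameter $x$. Let $\tau(x)$ and $\tau_1(x)$ be the sums $\sum_ns^n\mathcal Z(q^{2n}a,x)$ over $n\in\mathbb Z$ and $n\in\mathbb Z+\frac12$, respectively. Then
$$
\tau(qx)\,\tau(x/q)=\tau(x)^2-x^{1/2}\tau_1(x)^2 .
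$$

The classical factor of $\mathcal Z$ is $x^{(\log a/2\log q)^2}$. The one-loop factor is $1/(qa;q,q)_\infty(q/a;q,q)_\infty$. The instanton factor is the part of $e^{\mathcal F}$ that depends on $Q_1$, with $Q_1=xa$ and $Q_2=a$ [20]. Define
$$
D_{r_1,r_2}=-\sum_\beta\sigma\big(g(r_1\beta_1+r_2\beta_2)\big)\,\mathcal F_\beta\,Q_1^{\beta_1}Q_2^{\beta_2}.
$$
This is the second difference of $\mathcal F$ under $Q_i\to q^{\pm r_i}Q_i$. Under $a\to q^{\pm j}a$, the one-loop factor produces the $\beta_1=0$ part of $e^{D_{j,j}}$, times $(-a)^{j^2}$. The coefficient of $s^0$ in the bilinear relation, divided by $\mathcal Z^2$, is therefore
$$
e^{D_{1,0}}=1+\sum_{j\ne0}Q_1^{\lceil j^2/2\rceil}Q_2^{\lfloor j^2/2\rfloor}e^{D_{j,j}}-\sum_{n\ne0}Q_1^{2n^2}Q_2^{2n^2+2n}e^{D_{2n+1,2n}} . \tag{3.2}
$$
Up to total degree $d$, the right side involves only the $\mathcal F_\beta$ with $|\beta|<d$.

*Degree.* We show by induction on $|\beta|$ that $\deg_q\mathcal F_\beta\le\beta_1\beta_2$. The function $\beta_1\beta_2$ is superadditive. By the induction hypothesis, the coefficient of class $\beta'$ in $e^{D_{r_1,r_2}}$ thus has degree at most $\beta_1'\beta_2'+|r_1|\beta'_1+|r_2|\beta_2'$.

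In (3.2) this factor multiplies a monomial $Q_1^{m_1}Q_2^{m_2}$ with $m_2+1\ge|r_1|$ and $m_1\ge|r_2|$. So the coefficient of class $\beta$ on the right has degree at most $\beta_1\beta_2+\beta_1$. Taking the logarithm preserves this bound. Dividing by $\sigma(g\beta_1)$ proves the claim for $\beta_1\ge1$, and symmetry covers $\beta_1=0$. In particular $c_{d,m}=0$ for $|m|>d^2/4$.

*Size.* Let $g/2\pi$ be real and irrational, and put
$$
X_d=\sum_{|\beta|\le d}|\mathcal F_\beta|\,\big(\sigma(g\beta_1)+\sigma(g\beta_2)\big)\,41^{-|\beta|}.
$$
Since $|\sin|$ is subadditive,
$$
\sigma\big(g(r_1\beta_1+r_2\beta_2)\big)\le(r_1^2+r_2^2)\big(\sigma(g\beta_1)+\sigma(g\beta_2)\big).
$$
A term of (3.2) whose monomial has total degree $b$ has $r_1^2+r_2^2\le3b$. Each $b\ge1$ occurs at most twice. Taking the logarithm and using the symmetry, we obtain
$$
X_d\le-2\log\Big(1-\frac{2\rho}{1-\rho}\Big),\qquad\rho=\frac{e^{3X_{d-1}}}{41}.
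$$
If $X_{d-1}\le1/3$, then $\rho<1/15$ and $X_d\le2\log(7/6)<1/3$. Since $X_0=0$, we have $X_d\le1/3$ for all $d$, uniformly in $g$.

The limit $g\to0$ gives the bound on $N_\beta$. Möbius inversion of $N_\beta=\sum_{w|\beta}n_0^{\beta/w}/w^3$ then bounds $n_0^\beta$.

Finally, let $H_\beta$ be the part of $\mathcal F_\beta$ with $h\ge1$, and assume $\beta_1\ge1$. For $w|\beta_1$ we have $\sigma(g\beta_1)/\sigma(gw)\le\beta_1^2$. The Laurent polynomial $\sigma(g\beta_1)H_\beta$ is therefore bounded by $C|\beta|^p41^{|\beta|}$ on $|q|=1$, and so are its coefficients. Division by $\sigma(g\beta_1)=2-q^{\beta_1}-q^{-\beta_1}$ amounts to two partial summations of these coefficients. By the degree bound, it costs only a power of $|\beta|$. ∎

### 3.2 The Borel plane at large radius

Set $t_0=\log41$. The polynomial part of the grand potential is [21]
$$
J^{\rm p}=\frac{2\nu^3}{3\pi^2k}+\Big(\frac k{24}+\frac1{3k}\Big)\nu+A(k).
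$$
The function $A(k)$ is the Borel sum of the constant map contributions, whose Borel singularities lie on the imaginary axis [6, 16]. We keep it exact throughout.

Expanding at fixed $t$ gives the formal series
$$
J^{\rm p}+J^{\rm WS}\sim A(k)+\frac{G(t)}{z^2}+\Psi(t,z),\qquad G=\frac{t^3+\pi^2t}{24}+\frac14\sum_\beta N_\beta Q^{|\beta|},
$$
where $\Psi$ contains the terms of genus at least one. Lemma 3 gives, for ${\rm Re}\,t\ge t_0$,
$$
\Big|G'-\frac{t^2}8-\frac{\pi^2}{24}\Big|,\ \Big|G''-\frac t4\Big|\ \le\ \frac16\,e^{t_0-{\rm Re}\,t}. \tag{3.3}
$$

Let $\Omega_t$ be the region
$$
|\zeta|+|{\rm Im}\,\zeta|<({\rm Re}\,t-t_0)^2,
$$
cut radially outwards from the points $\pm\pi(dt+i\pi n)$, with $d\ge1$ and $n\equiv d \pmod 2$. It is star-shaped. Put $j_d^\pm=0$ for odd $d$ and $j_d^\pm=\pm1$ for even $d$, and define
$$
J_\pm(\nu)=A(k)+\frac{G(t)}{z^2}+\mathcal S_\pm\Psi(t,z).
$$

**Proposition 4.** *(i) $\widehat\Psi$ is holomorphic for ${\rm Re}\,t>t_0$ and $\zeta\in\Omega_t$.*

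*(ii) Let $t_*>t_0$ and $0<R<(t_*-t_0)^2$. For every sufficiently small $\theta$ there is a disc around $t_*$ on which $\Gamma_\pm\subset\Omega_t$ and, uniformly,*
$$
J_\pm\approx J^{\rm p}+H+\sum_{d\ge1}n^d\,E(dt+i\pi j_d^\pm). \tag{3.4}
$$

*Proof.* (i) The Borel transform of $e^{2imz}$ is the Bessel function $I_0(2\sqrt{2im\zeta})$. Since $|I_0(x)|\le e^{|{\rm Re}\,x|}$ and $|m|\le d^2/4$,
$$
\big|I_0(2\sqrt{2im\zeta})\big|\le\exp\Big(d\sqrt{|\zeta|+|{\rm Im}\,\zeta|}\Big).
$$
By Lemma 3, $\widehat H$ converges in the uncut region.

The rest of $\widehat\Psi$ is $t/12+\sum_dn^d\,\partial_\zeta(\zeta\Lambda)$, with $T=dt+i\pi j_d^\pm$. The $d$-th term is singular only at $\zeta=\pi m(dt+i\pi n)$, with $m\ne0$ and $n\equiv d\pmod 2$. These points lie on the cuts. For bounded $\zeta$ and all large $d$, $\Lambda$ is holomorphic and $O(e^{-d\,{\rm Re}\,t})$. The sum therefore converges.

(ii) Choose $D$ with $Dt_*>R/\pi+1$. Take $\theta<\pi/(2Dt_*)$ with $R(1+2\theta)<(t_*-t_0)^2$. We treat three contributions.

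*The function $H$.* Compare $e^{2imz}$ with its Laplace integral truncated to $[0,R]$. The integrand is bounded by $z^{-1}e^{\psi(\zeta)}$, where $\psi=-\zeta/z+d\sqrt\zeta$.

- If $d\le2\sqrt R/z$, then $\psi(\zeta)\le\psi(R)-(\sqrt\zeta-\sqrt R)^2/z$ for $\zeta\ge R$. This bounds the omitted tail.
- If $d>2\sqrt R/z$, then $\psi$ increases on $[0,R]$ and $|e^{2imz}|=1\le e^{\psi(R)}$. This bounds the two quantities separately.

In both cases the difference is at most $Cz^{-1}e^{-R/z+d\sqrt R}$. This can be summed against $|c_{d,m}Q^d|$, because $\sqrt R<{\rm Re}\,t-t_0$. Deforming $[0,R]$ to $\Gamma_\pm$ adds a segment on which ${\rm Re}\,\zeta=R$. Hence $\mathcal S_\pm H\approx H$.

*Degrees $d\le D$.* On a small disc around $t_*$, the complete rays through $\Gamma_\pm$ separate the singularities with $n=0$ from those with $n\ne0$. Along these rays $\Lambda$ grows at most linearly. For odd $d$ we rotate the ray in (2.5) directly.

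For even $d$ and the upper sign, first take ${\rm Im}\,t<0$. Then (2.5) applies to $T=dt+i\pi$. The singularities with $n=0$ and $m>0$ lie below the real axis, so the ray can be rotated upwards. The resulting identity extends analytically to the whole disc. The lower sign is treated in the same way. Truncating the rays costs $O(z^{-p}e^{-R/z})$.

*Degrees $d>D$.* Choose $j\equiv d+1 \pmod 2$ with $|d\,{\rm Im}\,t+\pi j|\le\pi$. By (2.3), replacing $j_d^\pm$ by $j$ changes $E$ by $O(kd^2e^{-\pi d\,{\rm Re}\,t/z})$. The sum of these changes against $n^d$ is negligible.

Lemma 2 now applies. Truncating at $R$ and deforming to $\Gamma_\pm$ costs $O(z^{-2}e^{-d\,{\rm Re}\,t}e^{-R/z})$, which can also be summed against $n^d$. The trilogarithms in (2.5) complete $G/z^2$, and (3.4) follows. ∎

Combining (3.4) with (2.4), we find
$$
J_+-J_-\approx\frac i{2\pi}\sum_{d\ \rm even}n^d\,\mathcal D\,{\rm Li}_2(e^{-2d\nu})=-\frac{2i}\pi(1+4\nu)\,e^{-4\nu}+O(ke^{-8\nu}). \tag{3.5}
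$$

### 3.3 Adding the membranes

The non-perturbative grand potential of [13] has two further ingredients.

The first is the quantum mirror map [22], which gives the effective chemical potential $\nu$ in terms of the chemical potential $\mu$:
$$
\nu=\mu+[X^0]\log V,\qquad V(X)=1-e^{-\mu}\Big(X+\frac yX\Big)-\frac{y^{-1}e^{-2\mu}}{V(y^{-2}X)} .
$$
Here $[X^0]$ denotes the constant term. For $|e^{-\mu}|\le1/5$, the equation for $V$ is a contraction on the ball $\|V-1\|\le1/2$ of absolutely convergent Fourier series. The map and its inverse therefore converge uniformly in real $k$ when ${\rm Re}\,\mu$ is large. The first terms are
$$
\begin{aligned}
\nu&=\mu-2\cos\omega\,e^{-2\mu}-(4+5\cos2\omega)\,e^{-4\mu}-\cdots,\\
\mu&=\nu+u(\nu),\qquad u=2\cos\omega\,e^{-2\nu}+\cos2\omega\,e^{-4\nu}+\cdots .
\end{aligned}\tag{3.6}
$$

The second ingredient is the BPS spin content,
$$
P_\beta(y)=\sum_{j_L,j_R} N^\beta_{j_L,j_R}\,\chi_{j_L}(y)\,\chi_{j_R}(y),
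$$
where $\chi_j$ is the $SU(2)$ character. It is the symmetrized Poincaré polynomial of the moduli space of D2-branes of class $\beta$, which has dimension $2\beta_1\beta_2+1$ [23]. We take the following standard properties as part of the input:

> **(B)** $P_\beta$ has non-negative coefficients, contains only odd powers $y^a$ with $|a|\le2\beta_1\beta_2+1$, and satisfies $P_\beta(1)=-n_0^\beta$.

Put $p_d(y)=\sum_{|\beta|=d}y^{\beta_1-\beta_2}P_\beta(y)$. Then $p_1=(y+y^{-1})^2$ and $p_2=y^3+y+y^{-1}+y^{-3}$. In this notation the proposal of [13] reads
$$
J(\mu,k)=J^{\rm p}(\nu)+J^{\rm WS}(\nu)+\mathcal D\sum_{d,w\ge1}\frac{p_d(y^w)\,e^{-2dw\nu}}{4\pi w^2\sin w\omega}, \tag{3.7}
$$
$$
Z^{\rm NP}(N,k)=\frac1{2\pi i}\int e^{J(\mu,k)-N\mu}\,d\mu . \tag{3.8}
$$
The integral runs along a vertical line at large ${\rm Re}\,\mu$.

We now define the function that measures the failure of Borel resummation:
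$$
f_\pm=\sum_{d,w\ge1}\frac{p_d(y^w)-p_d(1)\,y^{-wj_d^\pm}}{4\pi w^2\sin w\omega}\,e^{-2dw\nu}. \tag{3.9}
$$
Its first terms are
$$
f_\pm=-\frac{\sin\omega}\pi\,e^{-2\nu}-\frac{5\sin2\omega\mp4i}{4\pi}\,e^{-4\nu}+\cdots .
$$

**Proposition 5.** *The coefficients of $f_\pm$ are Laurent polynomials in $y$, and $f_\pm$ and $\partial_kf_\pm$ converge for $|e^{-2\nu}|<1/41$, uniformly in $k$. For ${\rm Re}\,t$ in a compact subset of $(t_0,\infty)$, the function $J$ extends continuously to all large real $k$, and*
$$
J=A(k)+\frac{G(t)}{z^2}+O(1+|t|^2). \tag{3.10}
$$
*On the disc of Proposition 4,*
$$
J(\mu,k)\approx J_\pm(\nu)+\mathcal Df_\pm(\nu). \tag{3.11}
$$

*Proof.* Take any integers $j_d\equiv d+1\pmod 2$ that grow at most linearly in $d$, and let $f$ be (3.9) with $j_d$ in place of $j_d^\pm$. For Diophantine $k$ all the series converge absolutely. Since $p_d(1)=-n^d$, equations (2.3), (3.1) and (3.7) give the exact identity
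$$
J=J^{\rm p}+H+\sum_dn^dE(dt+i\pi j_d)+\mathcal Df . \tag{3.12}
$$

By (B), the numerator $p_d(y)-p_d(1)y^{-j_d}$ is a sum of $|n^d|$ differences $y^a-y^{-j_d}$, with $a\equiv j_d \pmod 2$ and $|a|\le3d^2$. Each difference is divisible by $y-y^{-1}$. The quotient of the numerator by $\sin\omega$ is thus a Laurent polynomial. It is bounded by $|n^d|(3d^2+|j_d|)$, and its $\omega$-derivative is bounded by $|n^d|(3d^2+|j_d|)^2$. Lemma 3 then gives the convergence.

Now choose $j_d$ so that $|d\,{\rm Im}\,t+\pi j_d|\le\pi$. By Lemma 2, the right side of (3.12) converges locally uniformly in $k$, which gives the continuous extension. The same estimates give (3.10), since $H=O(1)$ and $\mathcal Df=O\big(k(1+|t|^2)e^{-2\,{\rm Re}\,\nu}\big)$. The choice $j_d=j_d^\pm$, together with (3.4), gives (3.11). ∎

Equation (3.11) also determines the discrepancy studied in section 4 of [1], where the non-perturbative topological string free energy is $J(\mu)-J^{\rm p}(\mu)$. Taking $R>2\pi t_*$ when this is allowed, and using (3.6), we obtain
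$$
J(\mu,k)-J_\pm(\mu)=\Big[\Big(\frac k2-2J_\pm'(\mu)\Big)\cos\omega-\frac{1+2\mu}\pi\sin\omega\Big]e^{-2\mu}+O(k^pe^{-4\mu}).
$$

## 4. Completing the $1/N$ expansion of ABJM theory

The ABJM genus expansion is obtained from the large radius one by a change of symplectic frame [4, 21, 24]. Explicitly, it is the formal saddle-point expansion of
$$
\frac1{2\pi i}\int d\nu\,\exp\Big[A(k)+\frac{G(t)-\pi^2\lambda t}{z^2}+\Psi(t,z)\Big].
$$
The saddle $t_\lambda$ is determined by $G'(t_\lambda)=\pi^2\lambda$. We consider those $\lambda$ for which $t_\lambda>t_0$. By (3.3), the saddle is then unique on $(t_0,\infty)$ and non-degenerate.

Put $F_0(\lambda)=G(t_\lambda)-\pi^2\lambda t_\lambda$, so that $F_0'=-\pi^2t_\lambda$. Equation (3.3) also gives
$$
{\rm Re}\,\big[G(t)-\pi^2\lambda t\big]\le F_0-c\,\xi^2\qquad\text{for }t=t_\lambda+i\xi,\ \xi\in\mathbb R. \tag{4.1}
$$
Introduce the local coordinate $v$ by $G(t(v))-\pi^2\lambda t(v)=F_0-v^2/2$, with $-it'(0)>0$. The genus expansion is then
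$$
F=A(k)+\frac{F_0(\lambda)}{z^2}+\Phi(\lambda,z),\qquad\Phi=\log\Big[\frac{\sqrt{2\pi}}4\Big\langle-i\,t'(v)\,e^{\Psi(t(v),z)}\Big\rangle\Big]. \tag{4.2}
$$
Its lateral Borel sums at rank $M$ are
$$
Z_\pm(M,k)=\exp\Big[A(k)+\frac{F_0(M/k)}{z^2}+\mathcal S_\pm\Phi(M/k,z)\Big].
$$
From now on $\lambda$ is fixed, $N=\lambda k\to\infty$, $0<R<(t_\lambda-t_0)^2$, and $\theta$ is small as in Proposition 4.

### 4.1 A singularity on the real axis

**Theorem 1.** *The Borel transform $\widehat\Phi(\lambda,\zeta)$ is holomorphic in $\Omega_{t_\lambda}$. If $\lambda\ge2.1$ and $R>2\pi t_\lambda$, then*
$$
\mathcal S_+\Phi-\mathcal S_-\Phi=-\frac{2i}\pi\,k\,t_\lambda\,\exp\Big(-kt_\lambda-2\frac{dt_\lambda}{d\lambda}\Big)\big(1+O(1/k)\big). \tag{4.3}
$$
*Consequently, for $\lambda\ge 2.1$, $\widehat\Phi$ is singular at $\zeta=2\pi t_\lambda=2\,{\rm Re}A_s$, and the genus expansion is not Borel summable.*

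*Proof.* A relatively compact star-shaped open subset of $\Omega_{t_\lambda}$ lies in $\Omega_t$ for all $t$ close to $t_\lambda$. The first statement therefore follows from Proposition 4(i), Lemma 1 and (4.2).

Let $\gamma$ be a short vertical segment through $t_\lambda$, inside the disc of Proposition 4. We claim that, for fixed $\ell\ge0$ and any fixed polynomial $P$,
$$
\frac1{2\pi i}\int_\gamma P(\nu)\,e^{J_\pm(\nu)-(N+2\ell)\nu}\,d\nu=P(-\partial_M)Z_\pm(M,k)\Big|_{M=N+2\ell}+O(k^pe^{-R/z})\,Z_\pm(N,k). \tag{4.4}
$$

To see this, let $M$ be complex with $M-N=O(1)$. Deform $\gamma$ so that it contains a real interval in the coordinate $v$ attached to the coupling $M/k$. By (4.1), the remaining pieces are of relative size $O(e^{-c/z^2})$. Lemma 1 then shows that
$$
\frac1{2\pi i}\int_\gamma e^{J_\pm-M\nu}d\nu=Z_\pm(M,k)\big(1+O(k^pe^{-R/z})\big).
$$
On the disc $|M-N-2\ell|\le z$ we have $Z_\pm(M,k)=O(Z_\pm(N,k))$. Cauchy's inequality on this disc gives (4.4).

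We record two more estimates. By (4.1),
$$
\int_\gamma\big|e^{J_\pm-N\nu}\,d\nu\big|=O\big(|Z_\pm(N,k)|\big). \tag{4.5}
$$
Taylor expansion of $F_0$ gives
$$
\frac{Z_\pm(N+2\ell,k)}{Z_\pm(N,k)}=\exp\Big(-\frac{\ell kt_\lambda}2-\frac{\ell^2}2\frac{dt_\lambda}{d\lambda}\Big)\big(1+O(1/k)\big), \tag{4.6}
$$
and $\partial_M\log Z_\pm=-kt_\lambda/4+O(1)$ at these ranks.

Suppose now that $\lambda\ge2.1$. Then (3.3) gives $t_\lambda>12.7$, and hence $2\pi t_\lambda<(t_\lambda-t_0)^2$. So we may take $R>2\pi t_\lambda$. Insert (3.5) into the integral for $Z_+-Z_-$. By (4.4) and (4.5),
$$
Z_+(N,k)-Z_-(N,k)=-\frac{2i}\pi(1-4\partial_M)Z_-(M,k)\Big|_{M=N+4}+O\big(k^pe^{-R/z}+k^2e^{-2kt_\lambda}\big)Z_-(N,k).
$$
With (4.6), this is (4.3).

If $\widehat\Phi$ were regular at $2\pi t_\lambda$, we could take $R$ slightly larger than this value and $\theta$ small, and obtain $\mathcal S_+\Phi\approx\mathcal S_-\Phi$. This contradicts (4.3). ∎

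The singularity has a simple origin. The B-field makes $Q=-e^{-t}$ negative, so curves of degree one give complex actions. But $Q^2$ is positive, so curves of degree two give a real one. Many complex singularities are closer to the origin, which is presumably why the Padé approximants of [1] did not reveal it.

### 4.2 The missing instantons

Define $W_\ell^\pm$ by
$$
\big(1+u'(\nu)\big)\exp\big[\mathcal Df_\pm(\nu)-Nu(\nu)\big]=\sum_{\ell\ge0}W_\ell^\pm(\nu)\,e^{-2\ell\nu}, \tag{4.7}
$$
with $u$ and $f_\pm$ given by (3.6) and (3.9). Each $W_\ell^\pm$ is a polynomial in $\nu$, $N$, $k$ and $y^{\pm1}$. In particular it is finite at integer $k$. The first ones are $W_0=1$ and
$$
\begin{aligned}
W_1&=\Big(\frac k2-2N-4\Big)\cos\omega-\frac{1+2\nu}\pi\sin\omega,\\
W_2^\pm&=\frac12W_1^2+\Big(\frac{5k}4-N-8\Big)\cos2\omega-4-\frac{1+4\nu}{4\pi}\,(5\sin2\omega\mp4i).
\end{aligned}\tag{4.8}
$$

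**Theorem 2.** *Let $Z^{\rm NP}$ be defined by (3.7) and (3.8), with BPS data satisfying (B). Let $t_\lambda>t_0$ and $0<R<(t_\lambda-t_0)^2$, and let $L$ be the largest integer with $L\,{\rm Re}A_s<R$. Then, for either sign, as $N=\lambda k\to\infty$,*
$$
Z^{\rm NP}(N,k)=\sum_{\ell=0}^LW_\ell^\pm(-\partial_M)\,Z_\pm(M,k)\Big|_{M=N+2\ell}+O\big(k^pe^{-kR/2\pi}\big)\,Z_\pm(N,k). \tag{4.9}
$$

*Proof.* Change variables in (3.8) from $\mu$ to $\nu$. For large $k$ this moves the contour by an exponentially small amount. The bound (3.10) gives Gaussian decay in vertical strips, so the contour can be moved to ${\rm Re}\,t=t_\lambda$. On this line $(1+u')e^{-Nu}$ is bounded. By (3.10) and (4.1), the part outside $\gamma$ is $O(e^{-c/z^2})Z_\pm(N,k)$.

On $\gamma$ we use (3.11) and (4.5), and obtain
$$
Z^{\rm NP}=\frac1{2\pi i}\int_\gamma e^{J_\pm(\nu)-N\nu}\,(1+u')\,e^{\mathcal Df_\pm-Nu}\,d\nu+O(k^pe^{-R/z})\,Z_\pm(N,k).
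$$

Regard the left side of (4.7) as a function of $Y=e^{-2\nu}$. Its Taylor coefficients depend on $\nu$, $N$ and $k$, all of which are $O(k)$ on $\gamma$. By Proposition 5 and the convergence of $u$, this function is holomorphic and bounded for $|Y|\le1/k$.

On $\gamma$ we have $|Y|=e^{-\pi t_\lambda/z}$. The terms with $\ell>L$ therefore add up to
$$
O\big((k|Y|)^{L+1}\big)=O(k^{L+1}e^{-R/z}).
$$
Discard them using (4.5), and apply (4.4) to each remaining term. ∎

As $\lambda\to\infty$ we have $(t_\lambda-t_0)^2\sim8\pi^2\lambda$. For any $a<4\pi$, the error in (4.9) can thus be made $O(e^{-aN})$ once $\lambda$ is large enough. Since $L$ then grows like $\sqrt\lambda$, every sector of (4.7) lies above the error at sufficiently strong coupling. The imaginary term in $W_2^\pm$ cancels the ambiguity (4.3).

### 4.3 The leading correction

Let $\lambda\ge2.1$ and $R>2\pi t_\lambda$. Taking the logarithm of (4.9) gives
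$$
\log\frac{Z^{\rm NP}(N,k)}{Z_\pm(N,k)}=\frac{W_1(-\partial_M)Z_\pm(M,k)\big|_{M=N+2}}{Z_\pm(N,k)}+O(k^2e^{-kt_\lambda}). \tag{4.10}
$$
For integer $N$, equation (4.6) turns this into
$$
\log\frac{Z^{\rm NP}}{Z_\pm}=\frac k{2\pi^2}\,e^{-\frac12dt_\lambda/d\lambda}\;{\rm Im}\big[\mathcal A\,e^{-k\mathcal A/2\pi}\big]+O(e^{-kt_\lambda/2}),\qquad\mathcal A=A_s-A_w. \tag{4.11}
$$

This proves the form fitted in [1] for $Z^{\rm NP}$, and it determines both the amplitude and the phase. It also refines the interpretation given there. Since $kA_w/2\pi=2\pi iN$, the exponential cannot distinguish $A_s$ from $A_s-A_w$. The prefactor does distinguish them, because in the one-instanton amplitudes of [9] it is proportional to the action. Equation (4.11) has exactly this form, with action $A_s-A_w$.

For even $k$ the derivative drops out of (4.10), and
$$
\log\frac{Z^{\rm NP}(N,k)}{Z_\pm(N,k)}=(-1)^{k/2}\Big(\frac k2-2N-4\Big)\frac{Z_\pm(N+2,k)}{Z_\pm(N,k)}+O(k^2e^{-kt_\lambda}). \tag{4.12}
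$$
The table in section 3 of [1] lists Borel–Padé sums and their differences from the exact matrix integral. There are six even-level entries for which rank $N+2$ is also listed. Substituting the published free energies into (4.12) gives the following values.

| $k$ | $N$ | Equation (4.12) | Difference reported in [1] |
|---|---|---|---|
| 4 | 3 | $-2.479\cdot10^{-7}$ | $-2.48\cdot10^{-7}$ |
| 4 | 4 | $-3.625\cdot10^{-8}$ | $-3.63\cdot10^{-8}$ |
| 4 | 5 | $-6.302\cdot10^{-9}$ | $-6.3\cdot10^{-9}$ |
| 6 | 3 | $5.354\cdot10^{-9}$ | $5.35\cdot10^{-9}$ |
| 6 | 4 | $4.860\cdot10^{-10}$ | $4.860\cdot10^{-10}$ |
| 6 | 5 | $5.485\cdot10^{-11}$ | $5.48\cdot10^{-11}$ |

These couplings lie outside the range in which (4.12) was proved. The agreement, with no fitted parameter, suggests that the formula holds more widely.

## 5. Conclusions and prospects

At strong coupling, the Borel resummation of the ABJM genus expansion is incomplete in two ways. A real singularity makes it ambiguous at order $e^{-kt_\lambda}$. A larger, oscillating correction of order $e^{-kt_\lambda/2}$ is missing from it. Formula (4.9) repairs both and gives the higher corrections. They have two sources: the quantum mirror map, and the difference (3.9) between the spin content of the BPS states and their bare number.

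Three limitations remain. First, applying Theorem 2 to the matrix integral requires the conjecture of [13]. Second, we control the Borel transform only in $\Omega_{t_\lambda}$. We have not proved that the untruncated lateral sums exist, or determined effects smaller than about $e^{-4\pi N}$. Third, our estimates do not reach weak coupling.

The point $A_s-A_w$ lies outside $\Omega_{t_\lambda}$, so we have not shown that it is a Borel singularity. It would be interesting to prove this, and to factor (4.7) into Stokes automorphisms.
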